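\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\K}{\mathrm{K}^n_{r_1r_2}}
\newcommand{\hC}{\widehat{C}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\LM}{LM}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\tr}{tr}

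\title[Toric degenerations of quiver moduli]{Toric degenerations of quiver moduli spaces and the size of their SAGBI bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the semi-invariant ring of any quiver, for any dimension vector and over any commutative ring, has a finite SAGBI basis, whose initial algebra is the semigroup algebra of an explicit cone. Hence every quiver moduli space degenerates to a normal toric variety. Kalashnikov proved this for Kronecker quivers over $\CC$. We also determine how large the basis is. For a Kronecker moduli space of large dimension $d$, with reduced dimension vector other than $(1,r)$ and $(2,2)$, there are $2^{\Theta(d^2)}$ primitive tableaux pairs, the largest has degree $2^{\Theta(d)}$, and the least dilation factor making the moment polytope integral is $2^{2^{\Theta(d)}}$.
\end{abstract}
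\maketitle

\section{Introduction}

The model for many toric degenerations is the Gelfand--Cetlin degeneration of the Grassmannian \cite{GL}. Since the Grassmannian is a moduli space of quiver representations, one can ask which other quiver moduli spaces degenerate in the same way. Kalashnikov \cite{K}, building on work with Heuberger \cite{HK}, showed that Kronecker moduli spaces do. Here we show that all quiver moduli spaces do, and we prove matching upper and lower bounds for the resulting SAGBI bases.

Let $Q$ be a finite quiver, possibly with loops and oriented cycles, and let $\br$ be a dimension vector. Write $N$ for the dimension of the space $\Rep(Q,\br)$ of representations. For a commutative ring $\kk$, let $\SI_\kk(Q,\br)$ be the ring of polynomials on $\Rep(Q,\br)$ invariant under $\prod_v\SL(r_v)$. A stability condition $\theta$ gives a moduli space $M_\theta(Q,\br)$.

The Kronecker quiver has two vertices, joined by $n$ parallel arrows. Its moduli space is denoted $\K$, and $N=nr_1r_2$. For this quiver, over $\CC$, the following is known.
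\begin{enumerate}
\item The leading monomials of semi-invariants are indexed by semi-standard linked pairs of tableaux \cite{HK}.
\item These pairs are the lattice points of a rational polyhedral cone, so finitely many of them are primitive \cite{K}.
\item The space $\K$ degenerates to the toric variety of a rational polytope $P^n_{r_1r_2}$, the intersection of two Gelfand--Cetlin polytopes \cite{K}.
\end{enumerate}

In \S\ref{sec:review} we attach to any $(Q,\br)$ a cone $C\subset\RR^N$, cut out by at most $3N$ explicit inequalities in a linear subspace, and a non-empty class of \emph{diagonal} term orders.

\begin{thm}[see Theorem \ref{thm:main}]\label{thm:A}
For any $Q$ and $\br$ there are polynomials $f_u$ with integer coefficients, indexed by $u\in C\cap\ZZ^N$, which form a basis of $\SI_\kk(Q,\br)$ for every $\kk$. The leading term of $f_u$ is $x^u$ for every diagonal order. In particular, $\SI_\kk(Q,\br)$ has a finite SAGBI basis.
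\end{thm}

The same holds, with a larger cone, for the ring spanned by all highest weight vectors.

\begin{thm}[see Theorem \ref{thm:degeneration}]
Every non-empty quiver moduli space $M_\theta(Q,\br)$ has a flat degeneration, defined over $\ZZ$, to a normal toric variety. Its polyhedron $P_\theta$ is an intersection of polyhedra of Gelfand--Cetlin type, one for each vertex of $Q$.
\end{thm}

Let $D$ be the largest polynomial degree in the minimal SAGBI basis, and let $H$ be the number of its elements. Let $\kappa$ be the least positive integer such that $\kappa P_\theta$ has integral vertices. For the Kronecker quiver, $H$ is the number of primitive tableaux pairs, and the problem of bounding $\kappa$ is raised in \cite[\S3]{K}. Call $(r_1,r_2)$ \emph{reduced} if $r_1\le r_2\le nr_1/2$. For $n\geq3$, duality and reflections identify every positive-dimensional Kronecker moduli space with one whose dimension vector is reduced \cite{Drezet}, and then $N/6\le\dim\K\le N$.

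\begin{thm}[see Proposition \ref{prop:upper} and \S\ref{sec:lower}]\label{thm:C}
For any $Q$, $\br$ and $\theta$,
\[D\le N^24^N,\qquad H\le(N4^N+1)^N,\qquad \kappa\le(4^N)!.\]
Conversely, there are absolute constants $c_0>0$ and $N_0$ with the following property. For the Kronecker quiver with $n\ge3$ arrows, and every reduced dimension vector with $r_1\ge2$, $r_2\ge3$ and $N\ge N_0$, the basis and the polytope $P^n_{r_1r_2}$ of \cite{K} satisfy
\[D\ge2^{c_0N},\qquad H\ge2^{c_0N^2},\qquad\kappa\ge2^{2^{c_0N}}.\]
\end{thm}

Thus $\log D$, $\sqrt{\log H}$ and $\log\log\kappa$ all have the order of $\dim\K$, uniformly in $n,r_1,r_2$. The excluded reduced vectors, $(1,r)$ and $(2,2)$, are the families where explicit bases were already known \cite{GL,HK}. We do not determine the best constants, and we make no claim about lower bounds for the cones of non-reduced vectors. For comparison, the Kronecker semi-invariant ring over $\CC$ is generated in degree polynomial in $r_1,r_2$ \cite{DerksenMakam}.

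Several earlier works are close to Theorem \ref{thm:A}. Toric degenerations were constructed for branching algebras in \cite{HJLTW}, and for free group character varieties in \cite{Manon}. Polytopes counting multiplicities for acyclic quivers appear in \cite{CCK,VW}, and cluster models for some semi-invariant rings in \cite{Fei,FW}. The inequalities we use for a single arrow come from the two crystal structures on integer matrices \cite{DK,vL}, which are related to Gr\"obner theory in \cite{PSY}. A precedent for Theorem \ref{thm:C} is the result of De Loera and McAllister \cite{DM} that Gelfand--Cetlin polytopes with prescribed weight have vertices with unbounded denominators.

\subsection*{Plan of the paper}
The cone and the term orders are defined in \S\ref{sec:review}. In \S\ref{sec:main} we construct the basis and the degeneration, and prove the upper bounds. The lower bounds are proved in \S\ref{sec:lower}, and \S\ref{sec:examples} contains examples.

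\section{Semi-invariants and Gelfand--Cetlin patterns}\label{sec:review}

\subsection{SAGBI bases}
Let $A$ be a subalgebra of a polynomial ring with a term order. A \emph{SAGBI basis} of $A$ is a set of elements with leading coefficient $1$ such that, for every non-zero $f\in A$, the leading monomial $\LM(f)$ is a product of their leading monomials. As in \cite{K}, we call a non-zero lattice point of a pointed rational cone \emph{primitive} if it is not the sum of two non-zero lattice points of the cone. By Gordan's lemma the primitive points are finite in number, and they generate the semigroup of lattice points.

\subsection{Construction of quiver moduli}
We may assume that all $r_v\ge1$. Let $V_v$ be the standard representation of $\GL(r_v)$, so that $\Rep(Q,\br)=\bigoplus_a\Hom(V_{s(a)},V_{t(a)})$. Let $R_\kk$ be its coordinate ring over $\kk$. The group $G=\prod_v\GL(r_v)$ acts by $g\cdot f=f\circ g^{-1}$. Let $U\subset G$ be the upper unitriangular subgroup. Invariants are taken in the sense of group schemes; over an infinite field this is the usual notion. For a character $\theta$ of $G$, the moduli space \cite{King} is
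\[M_\theta(Q,\br)=\Proj\bigoplus_{k\ge0}\SI_\kk(Q,\br)_{k\theta},\]
where the subscript selects the $f$ with $g\cdot f=\theta(g)^kf$.

Each arrow has two \emph{ends}, even if it is a loop. Write $\bar h$ for the end opposite to $h$. If $h$ is a source end at $v$, put $V_h=V_v$, with ordered basis $e_1,\dots,e_{r_v}$. If $h$ is a target end at $v$, put $V_h=V_v^*$, with $j$th basis vector $(-1)^je^*_{r_v+1-j}$. The linear forms belonging to the arrow are $V_h\otimes V_{\bar h}$. Let
\[x^h_{jk}=x^{\bar h}_{kj}\]
be the tensor product of the $j$th basis vector of $V_h$ and the $k$th basis vector of $V_{\bar h}$. Up to signs and numbering, these $N$ variables are the matrix entries. For $u\in\RR^N$ we write $u(x)$ for the coordinate belonging to the variable $x$. We write $\wt(u)$ for the torus weight of $x^u$, extended linearly.

Fix, at each vertex, any total order of the ends at that vertex. A \emph{label} at $v$ is a pair $c=(h,k)$ with $h$ an end at $v$ and $1\le k\le\dim V_{\bar h}$. Order the labels lexicographically, and put $x_{c,j}=x^h_{jk}$.

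\begin{mydef}
A term order is \emph{diagonal} if $x_{c,j}x_{c',j+1}>x_{c,j+1}x_{c',j}$ for all $j$ and all labels $c<c'$ at the same vertex.
\end{mydef}

Such orders exist. Let $\pi(h)$ be the position of $h$ at its vertex, let $r=\max_v r_v$, and give $x^h_{jk}$ the weight
\begin{equation}\label{eq:w}
w(x^h_{jk})=jk+r\bigl(\pi(h)j+\pi(\bar h)k\bigr).
\end{equation}
Then $w(x_{c,j+1})-w(x_{c,j})=k+r\pi(h)$ increases strictly with $c$, so every term order refining $w$ is diagonal.

\subsection{The cone of a quiver}
A simple root $\alpha$ of $G$ is given by a vertex $v$ and an integer $1\le i<r_v$. For an end $h$ at $v$, put $j_h=i$ if $h$ is a source end, and $j_h=r_v-i$ otherwise. The element $\sigma_\tau$ of the root subgroup of $\alpha$ acts on $V_h$ by adding $\tau$ times the $j_h$th basis vector to the next one, and it fixes the other basis vectors. For a label $c=(h,k)$ at $v$, put $y_c=x_{c,j_h}$ and $z_c=x_{c,j_h+1}$, and define the \emph{slack}
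\[\ell_{\alpha,c}(u)=\sum_{c'<c}u(y_{c'})-\sum_{c'\le c}u(z_{c'}).\]
Note that $\langle\wt(u),\alpha^\vee\rangle=\sum_c(u(y_c)-u(z_c))$.

\begin{mydef}
Let $\hC\subset\RR^N_{\ge0}$ be the cone on which all slacks are non-negative. Put
\[C=\{u\in\hC:\langle\wt(u),\alpha^\vee\rangle=0\text{ for all }\alpha\},\qquad P_\theta=\{u\in C:\wt(u)=\theta\}.\]
\end{mydef}

To interpret the conditions at $v$, start from the weight $0$ of $\GL(r_v)$ and run through the labels in order. At the label $c=(h,k)$ add, for each $j$, $u(x_{c,j})$ times the weight of the $j$th basis vector of $V_h$. The inequalities say that each step $\mu\to\mu'$ satisfies $\mu'_1\ge\mu_1\ge\mu'_2\ge\cdots$ at a source end, and $\mu_1\ge\mu_1'\ge\mu_2\ge\cdots$ at a target end. So we have a Gelfand--Cetlin pattern in which both upward and downward steps are allowed, and $P_\theta$ is an intersection of polyhedra of such patterns, one for each vertex. At a source or sink of $Q$ we get the usual Gelfand--Cetlin polytope of a Grassmannian.

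We will use Zelevinsky's form of the Littlewood--Richardson rule \cite{Z}; see \cite{vL} for its formulation with matrices.

\begin{thm}\label{thm:LR}
Let $\mu,\mu'$ be partitions with at most $r$ parts, and $\nu,\nu'$ partitions with at most $r'$ parts. Then $\sum_\gamma c^{\mu'}_{\mu\gamma}c^{\nu'}_{\nu\gamma}$ is the number of $r\times r'$ matrices $(u_{jk})$ over $\NN$, with row sums $\mu'-\mu$ and column sums $\nu'-\nu$, such that
\[\mu_j+\sum_{k'<k}u_{jk'}\ge\mu_{j+1}+\sum_{k'\le k}u_{j+1,k'},\qquad
\nu_k+\sum_{j'<j}u_{j'k}\ge\nu_{k+1}+\sum_{j'\le j}u_{j',k+1}\]
whenever the indices are in range.
\end{thm}

\section{The main theorem}\label{sec:main}

We first show that leading exponents of invariants lie in the cone. We then show, by counting, that every lattice point occurs.

\begin{lem}\label{lem:leading}
Let $\kk$ be a field, and fix a diagonal order. If $0\ne f\in R_\kk^U$ and $\LM(f)=x^u$, then $u\in\hC$.
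\end{lem}

\begin{proof}
Fix a simple root $\alpha$ at a vertex $v$. We construct a basis $b_u$ of $R_\kk$, indexed by all $u\in\NN^N$. Without loops it is the familiar non-crossing basis for $\SL(2)$; compare \cite{FK}.

Write $x^u$ as a product of variables. Each factor has two indices, one for each end. An index at an end $h$ at $v$ is \emph{upper} if it equals $j_h$, and \emph{lower} if it equals $j_h+1$. Its label is $(h,k)$, where $k$ is the other index of the factor. List the upper and lower indices by increasing label, with the lower ones first within each label. Write an opening bracket for each upper index and a closing bracket for each lower index, and match brackets as usual. Let $\epsilon(u)$ be the number of unmatched closing brackets. Then $\epsilon(u)=0$ if and only if $\ell_{\alpha,c}(u)\ge0$ for all $c$.

A loop at $v$, with ends $h,\bar h$, needs an adjustment. It has four variables $X_{++},X_{+-},X_{-+},X_{--}$ in which both indices are upper ($+$) or lower ($-$). Their indices at $h$ have two consecutive labels, and are listed in the order $X_{-+},X_{++},X_{--},X_{+-}$. The situation at $\bar h$ is symmetric. Remove as many factors $X_{++}X_{--}$ as possible; this does not change $\epsilon(u)$. The remaining factors $X_{\pm\pm}$ can be put in a row, in exactly one way, so that the indices at $h$ read $-\cdots-+\cdots+$ from left to right, and the indices at $\bar h$ read $-\cdots-+\cdots+$ from right to left. List the indices in these two orders. Merge the two consecutive labels at $h$, and likewise at $\bar h$. Now lower indices precede upper ones within each merged label, and switching an index between upper and lower never changes the merged label of any index.

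For a set $I$ of matched pairs, let $m_I$ be the product of the remaining factors after switching both indices of each pair in $I$. Define $b_u$ to be $\sum_I(-1)^{|I|}m_I$, multiplied by the $\sigma_\tau$-invariant determinant $X_{++}X_{--}-X_{+-}X_{-+}$ for each removed factor $X_{++}X_{--}$. The opening bracket of a matched pair has a strictly smaller merged label than the closing bracket. So switching the two indices of one more pair, one after the other, multiplies $m_I$ by $(z_c/y_c)(y_{c'}/z_{c'})$ for some $c<c'$. This makes the monomial smaller. Hence $b_u$ has leading term $x^u$, and the $b_u$ form a basis of $R_\kk$.

Apart from the determinants, $b_u$ is the image under multiplication of a tensor product of basis vectors and of one tensor $e_+\otimes e_--e_-\otimes e_+$ for each matched pair. Here $e_+$ and $e_-$ are the upper and lower basis vectors. These tensors are fixed by $\sigma_\tau$, so only the unmatched lower indices move. Make all of those upper. They are the last lower indices of their merged labels, so the new list again has the prescribed form, and it has the same matching. Therefore
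\[\sigma_\tau(b_u)=\tau^{\epsilon(u)}b_{u'}+(\text{lower powers of }\tau)\]
for some $u'$. We recover $u$ from $u'$ and $\epsilon(u)$ by switching back the first $\epsilon(u)$ unmatched brackets.

Now write $f=\sum a_ub_u$, and let $e$ be the largest $\epsilon(u)$ with $a_u\neq0$. The coefficient of $\tau^e$ in $\sigma_\tau(f)$ is $\sum_{\epsilon(u)=e}a_ub_{u'}\ne0$. As $f$ is invariant, $e=0$. In particular $\epsilon$ vanishes on the leading exponent of $f$.
\end{proof}

\begin{lem}\label{lem:count}
Fix a degree $d_a$ for each arrow $a$, and a weight $\lambda$. The dimension of the part of $R_\QQ^U$ of multidegree $\bd=(d_a)$ and weight $\lambda$ equals the number of lattice points of $\hC$ of this multidegree and weight.
\end{lem}

\begin{proof}
The dimension is the multiplicity of the irreducible module of highest weight $\lambda$ in multidegree $\bd$. By the Cauchy formula, this part of $R_\QQ$ is
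\[\bigoplus_{(\gamma_a\,\vdash\, d_a)}\ \bigotimes_v\ \bigotimes_{h\text{ at }v}S_{\gamma_{a(h)}}V_h,\]
where $a(h)$ is the arrow with end $h$. Decompose the product at each vertex one factor at a time, in the chosen order. The multiplicity becomes a sum over \emph{chains}. A chain gives, for each $v$, a sequence of dominant weights from $0$ to $\lambda_v$ with one step for each end $h$ at $v$. That step changes the sum of the entries by $d_{a(h)}$ at a source end, and by $-d_{a(h)}$ at a target end.

Fix a chain and an arrow. Let $\mu\to\mu'$ be the step at its source end. Let $\nu\to\nu'$ be the step at its target end, with both weights negated and reversed. Adding constants, we may assume that all four are partitions. The contribution of the chain is the product over all arrows of $\sum_\gamma c^{\mu'}_{\mu\gamma}c^{\nu'}_{\nu\gamma}$.

A lattice point of $\hC$ also determines a chain: record the weights in its pattern at $v$ after the last label of each end. Once the chain is fixed, the inequalities of $\hC$ separate into conditions on the individual arrows. These are exactly the conditions of Theorem \ref{thm:LR}, so each chain contributes equally to the two counts.
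\end{proof}

\begin{thm}\label{thm:main}
For each $u\in\hC\cap\ZZ^N$ there is a unique $f_u\in R_\ZZ^U$ such that no exponent of $f_u-x^u$ lies in $\hC$. Its leading term is $x^u$ for every diagonal order. For every commutative ring $\kk$, the $f_u$ form a basis of $R_\kk^U$, and those with $u\in C$ form a basis of $\SI_\kk(Q,\br)$. The primitive points of $\hC$ and of $C$ index finite SAGBI bases of these two rings.
\end{thm}

\begin{proof}
Uniqueness and the statement about leading terms follow from Lemma \ref{lem:leading} over $\QQ$. The ring $R^U_\kk$ is graded by multidegree and weight, so fix both, and let $W$ be the corresponding part of $R_\ZZ$. Let $W'\subset W$ be spanned by the monomials with exponent outside $\hC$. Let $\phi:W\to R_\ZZ\otimes\ZZ[U]$ be the difference between the coaction and the trivial coaction. The invariants in $W\otimes\kk$ are the kernel of $\phi\otimes\kk$.

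By Lemma \ref{lem:leading}, $\phi|_{W'}$ is injective over every field, so it is a split injection of free abelian groups. By Lemma \ref{lem:count}, $\phi(W)$ has the same rank as $W'$. Hence $\phi(W)=\phi(W')$. For each monomial $x^u\in W$ with $u\in\hC$, there is therefore an $f_u\in x^u+W'$ with $\phi(f_u)=0$. These $f_u$ are a basis of a complement to $W'$, and $\phi\otimes\kk$ is injective on $W'\otimes\kk$. So they are a basis of its kernel.

An element of $\SI_\kk(Q,\br)$ is $U$-invariant, and its weights are orthogonal to all coroots. It is therefore a combination of the $f_u$ with $u\in C$. Conversely, over $\QQ$ such an $f_u$ is a highest weight vector of weight zero for $\prod_v\SL(r_v)$, so it is invariant. Its invariance is an identity with integer coefficients, and so holds over $\kk$.

Finally, the leading monomial of a non-zero combination of the $f_u$ is one of the $x^u$, and $u$ is a sum of primitive points.
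\end{proof}

In particular semi-invariants commute with base change, a fact known through good filtrations \cite{Donkin,DZ}. For the Kronecker quiver, order the arrows $1,\dots,n$ at both vertices. Then $C$ is the cone $C^n_{r_1r_2}$ of \cite{K}, and its primitive points are the primitive tableaux pairs.

\begin{thm}\label{thm:degeneration}
There is a flat family of finite type over $\ZZ[\tau]$ with the following fibres over any field. At $\tau\ne0$ the fibre is $M_\theta(Q,\br)$. At $\tau=0$ it is the normal toric variety given by the normal fan of $P_\theta$. The fibres are empty exactly when $P_\theta$ is.
\end{thm}

\begin{proof}
Let $w$ be the weight \eqref{eq:w}. The homogeneous polynomial $f_u$ has leading monomial $x^u$ for every refinement of $w$, so its other monomials have strictly smaller weight. Hence $f_uf_{u'}-f_{u+u'}$ is an integer combination of elements $f_{u''}$ with $w(u'')<w(u+u')$.

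Let $\Lambda$ be the semigroup of pairs $(u,k)\in(C\cap\ZZ^N)\times\NN$ with $\wt(u)=k\theta$. Place $\tau^{w(u)}f_u$ in degree $k$, for each $(u,k)\in\Lambda$. By the previous paragraph, these elements are a $\ZZ[\tau]$-basis of a graded algebra. By induction on $w(u)$, it is generated by the elements indexed by a finite generating set of $\Lambda$. Its $\Proj$ is the required family. By Theorem \ref{thm:main}, the fibres at $\tau\ne0$ are $M_\theta(Q,\br)$. The fibre at $\tau=0$ is $\Proj\kk[\Lambda]$. If $P_\theta$ is non-empty, then $\Lambda$ consists of all lattice points in the closed cone over $P_\theta\times\{1\}$, which gives the stated toric variety. Otherwise $\Lambda$ has no element of positive degree.
\end{proof}

We now prove the first half of Theorem \ref{thm:C}.

\begin{prop}\label{prop:upper}
Every coordinate of a primitive point of $C$ is at most $N4^N$. Every vertex of $P_\theta$ has a common denominator at most $4^N$.
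\end{prop}

\begin{proof}
Treat the slacks, of which there are at most $2N$, as extra non-negative variables. For a root $\alpha$ with labels $c_1<\dots<c_L$, abbreviate $\ell_i=\ell_{\alpha,c_i}$ and impose
\[\ell_1+u(z_{c_1})=0,\qquad \ell_{i+1}-\ell_i+u(z_{c_{i+1}})-u(y_{c_i})=0,\qquad \ell_L+u(y_{c_L})=0.\]
These equations cut out $C$. To cut out $P_\theta$, also prescribe the first coordinate of $\wt(u)$ at each vertex.

In the matrix of this system, the column of a slack has two entries $\pm1$. The column of a coordinate of $u$ receives at most two entries $\pm1$ from each end. If two contributions of a loop fall in the same row, they cancel. By Hadamard's inequality, all minors have absolute value at most $2^N(\sqrt2)^{2N}=4^N$. Cramer's rule gives the claim about vertices. It also gives an integral generator of each extreme ray of $C$ with coordinates at most $4^N$. By Carath\'eodory's theorem, a primitive point is a non-negative combination of at most $N$ of these generators, and primitivity forces all coefficients to be at most $1$.
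\end{proof}

\section{Lower bounds for Kronecker quiver moduli}\label{sec:lower}

The idea is to find, for exponentially many integers $m$, a face of the cone on which a fixed linear form is $2m$ times a coordinate. We build these faces in a window of the matrices, in such a way that the entries outside the window do not depend on $m$.

\subsection{Arrays and multipliers}
An \emph{array} of size $(n,r_1,r_2)$ is an $n$-tuple $u=(u^i_{jk})$ of real $r_2\times r_1$ matrices. We read row $j$ through all the matrices in the lexicographic order of $(i,k)$, and column $k$ in the lexicographic order of $(i,j)$. The row and column slacks are
\[p^i_{jk}=\sum_{(i',k')<(i,k)}u^{i'}_{jk'}-\sum_{(i',k')\le(i,k)}u^{i'}_{j+1,k'},\qquad
q^i_{jk}=\sum_{(i',j')<(i,j)}u^{i'}_{j'k}-\sum_{(i',j')\le(i,j)}u^{i'}_{j',k+1}.\]
The \emph{total} of a row or column is the sum of its entries. The \emph{gap} between rows $j$ and $j+1$, at a given point of the reading, is the partial sum of row $j$ minus that of row $j+1$. Column gaps are defined in the same way. If entries and slacks are non-negative, so are gaps. The cone $C=C^n_{r_1r_2}$ consists of the arrays with non-negative entries and slacks whose final gaps vanish. The polytope $P=P^n_{r_1r_2}$ is the slice where the entries sum to $\lcm(r_1,r_2)$.

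A \emph{banding} is a choice of disjoint intervals of rows, no two of them adjacent, and of such intervals of columns. The intervals are called \emph{bands}. The cone $B$ of a banding consists of the non-negative arrays, vanishing on all rows and columns outside the bands, in which any two adjacent rows or columns of the same band have non-negative slacks and equal totals. Let $S$ denote the total of the first row of the first row band.

\begin{mydef}
A \emph{multiplier of length $l$} is a banding together with non-zero faces $B_m$ of $B$, for $1\le m\le2^{l+1}-2$, such that:
\begin{enumerate}
\item on $B_m$, each row and column total is a constant multiple of $S$, and the constants do not depend on $m$;
\item on $B_m$ we have $S=2m\xi$, where $\xi$ is one of the entries of the array;
\item for $m=2^{l+1}-2$, each positive integer is the value of $\xi$ on at least $2^{l(l-1)/2}$ lattice points of $B_m$.
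\end{enumerate}
\end{mydef}

A \emph{window} in an array is either a run of consecutive whole matrices, or a square block in one matrix. We place a multiplier in a window by padding it with zero rows and columns. For a square block, we require the bands to avoid its first and last rows and columns. Let $F_m$ be the set of $u\in C$ that restrict on the window to an element of $B_m$, and whose gaps inside each band vanish on entering the window.

The set $F_m$ is a face of $C$. Indeed, require the gaps inside the bands to vanish on entering and on leaving the window, and the window entries outside the bands to vanish. This defines a face which restricts into $B$, and $F_m$ is the preimage of $B_m$ in it.

\begin{lem}\label{lem:transfer}
Place a multiplier of length $l$ in a window, and suppose that some $F_m$ contains a point with $S>0$. Then
\[D\ge2^l,\qquad H\ge2^{l(l-1)/2},\qquad\kappa\ge\lcm(1,2,\dots,2^l)/(r_1r_2).\]
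\end{lem}

\begin{proof}
Take $u\in F_m$, and replace the contents of the window by any element of any $B_{m'}$ with the same value of $S$. We claim that the result lies in $F_{m'}$. By (1), the totals, and the slacks and gaps before and after the window, are unchanged. Consider the slacks of two adjacent rows inside the window. If both rows lie in a band, the slacks are non-negative by the definition of $B$. If neither does, they are unchanged. If exactly one does, the other row vanishes in the window. The slack is then monotone across the window. Its minimum is at the first position if the lower row vanishes, and at the last position if the upper row vanishes. In both cases this minimum is unchanged. The same applies to columns, and the claim follows.

The replacement preserves the sum of all entries. So the maximum $\sigma$ of $S$ on $F_m\cap P$ does not depend on $m$, and $0<\sigma\le r_1r_2$. It is attained at a vertex of $P$, which by (2) has a coordinate $\sigma/(2m)$. Thus $\kappa\sigma$ is a positive integer divisible by every $m\le2^l$.

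Now let $m=2^{l+1}-2$, and consider the lattice points of $F_m$ that have least degree among those with $S>0$. Each is primitive, since in a non-trivial decomposition both summands would lie in the face $F_m$, and one would have $S>0$. Each has degree at least $S\ge2m$. By (3) and the replacement property, there are at least $2^{l(l-1)/2}$ of them.
\end{proof}

\subsection{Constructing multipliers}

\begin{prop}\label{prop:multiplier}
There is an absolute constant $c_1>0$ such that the following holds. If $2\le r_1'\le r_2'\le n'r_1'$, $r_2'\ge3$, and $N'=n'r_1'r_2'$ is sufficiently large, then there is a multiplier of size $(n',r_1',r_2')$ and length at least $c_1N'$.
\end{prop}

\begin{proof}
Every $m$ with $1\le m\le2^{l+1}-2$ is a sum of the powers $1,2,\dots,2^{l'-1}$, each taken once or twice, for some $l'\le l$. So we can write
\[m=m_0+\dots+m_T,\qquad m_0=1,\qquad m_t\in\{m_{t-1},2m_{t-1}\},\qquad T<2l.\]
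We say accordingly that step $t$ \emph{repeats} or \emph{doubles}. Put $s_t=2m_t\xi$, so that $\sum_ts_t=2m\xi$. For $m=2^{l+1}-2$ the sequence is $1,1,2,2,4,4,\dots$, and the doubling steps start from $s_{t-1}=2\xi,4\xi,\dots,2^{l-1}\xi$. In each construction below, each of these numbers can be split freely into two non-negative parts. This gives (3).

\smallskip
\emph{Case 1: $r_2'<100$.} Take one band of three rows, one band of two columns, and $l=\lfloor n'/10\rfloor$. Every matrix will be a multiple of a matrix unit $E_{jk}$. We record the two row gaps and the column gap as $(g_1,g_2;g)$. Begin with $\xi E_{11},\xi E_{12}$, which gives gaps $(s_0,0;0)$. For $t=1,\dots,T$, put $s=s_{t-1}$ and continue with
\[(s,0;0)\xrightarrow{\ sE_{21}\ }(0,s;s)\xrightarrow{\ sE_{12}\ }(s,s;0),\]
followed by
\begin{align*}
&(s,s;0)\xrightarrow{\ \frac s2E_{31},\ \frac s2E_{32}\ }(s,0;0)&&\text{if step $t$ repeats,}\\
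&(s,s;0)\xrightarrow{\ \eta E_{31},\ (s-\eta)E_{31}\ }(s,0;s)\xrightarrow{\ sE_{12}\ }(2s,0;0)&&\text{if step $t$ doubles.}
\end{align*}
Here $\eta\in[0,s]$ is chosen freely at each doubling step. Finish with $s_TE_{21},s_TE_{32}$ and zero matrices. At most $5T+4\le n'$ matrices are non-zero. The support and the vanishing gaps shown define a face $B_m$ of $B$, and they force all entries to be as stated. The row totals are $S=\sum_t s_t=2m\xi$, and the column totals are $3S/2$.

\smallskip
\emph{Case 2: $r_1'<100\le r_2'$.} Here $n'$ is large, because $N'\le(100n')^2$. Take one band of two columns. Its part in a single matrix is called a \emph{strip}. Put $a=\lfloor r_2'/100\rfloor$, $b=\lfloor n'/4\rfloor-1$ and $l=\lfloor(ab-1)/2\rfloor$.

Consider non-negative unknowns $x_t,x_t'$ for $0\le t\le T$, and the following lists of equations:
\begin{align*}
\mathcal E_0&:\quad x_0=x_0';\\
\mathcal E_t&:\quad x_{t-1}=x'_{t-1},\quad x_{t-1}+x'_{t-1}=x_t+x_t'&&\text{if step $t$ repeats;}\\
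\mathcal E_t&:\quad x_{t-1}+x'_{t-1}=x_t,\quad x_{t-1}+x'_{t-1}=x_t'&&\text{if step $t$ doubles;}\\
\mathcal E_{T+1}&:\quad x_T=x_T',\quad x_T=x_T'.
\end{align*}
The last equation is listed twice so that every unknown occurs exactly three times. With $\xi=x_0$, the solutions have $x_t+x_t'=s_t$. They also have $x_t=x_t'$, except that the splitting of $s_t$ is free when step $t$ repeats and step $t+1$ doubles.

We lay out this system in the array. Take row bands $1,\dots,4a$ with three rows each, and divide them into $a$ \emph{levels} of four consecutive bands. Divide the first $4b$ strips into $b$ \emph{groups} of four consecutive strips. Run through the pairs (level, group) one level at a time from the top, alternately from left to right and from right to left. Let $(\lambda_t,\gamma_t)$, for $0\le t\le T+1$, be the first $T+2$ pairs. Assign $x_t,x_t'$ to the first two bands of level $\lambda_t$ if $t$ is even, and to the last two if $t$ is odd. Assign the equations of $\mathcal E_t$, one to a strip, to the first two strips of group $\gamma_t$ if $\lambda_t$ is even, and to the last two if $\lambda_t$ is odd.

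In each equation, the bands of one side lie above those of the other side. For each occurrence of an unknown, write its value where its band meets the strip of the equation. Use rows $1,2,3$ of the band for its three occurrences, from left to right. Use column $1$ of the strip for the upper side of the equation, and column $2$ for the lower side.

The three occurrences of $x_t$ or $x_t'$ lie in different strips of the groups $\gamma_t,\gamma_{t+1}$. So the unknowns sharing a band occupy disjoint intervals of it. The equations of $\mathcal E_t$ only meet levels $\lambda_t-1$ and $\lambda_t$. So the equations sharing a strip occupy disjoint intervals of it. Hence all slacks within bands are non-negative, and the gaps return to zero after each unknown and each equation.

We next make the totals independent of $m$. Let $\phi_J$ be the sum of the unknowns in band $J$, and put $S=\sum_J\phi_J=2m\xi$. Add an initially empty band $0$ at the top, and use four more strips $\Sigma_1,\dots,\Sigma_4$ on the right. Insert the following entries.
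\begin{itemize}
\item In each band $J\ge1$, put $S-\phi_J$ in rows $1,2,3$, using respectively columns $1,2$ of $\Sigma_1$ and column $1$ of $\Sigma_2$.
\item Give every band a new last row with a single entry $S$. Put it in column $1$ of $\Sigma_2$ for band $0$, and in column $2$ of $\Sigma_2$ for the others.
\item For $0\le J<4a$, \emph{tie} bands $J$ and $J+1$ by entries $S$ in columns $1$ and $2$ respectively, using $\Sigma_3$ if $J$ is even and $\Sigma_4$ if $J$ is odd. Each of these entries gets a new row at the bottom of its band, in left-to-right order.
\end{itemize}
Every row of a band now has total $S$, and the row slacks within bands are non-negative. The column gap in $\Sigma_2$ after band $J$ is $S-\phi_1-\dots-\phi_J\ge0$. So the column slacks are non-negative too, and the array lies in $B$. Including zero rows between the bands, it needs at most $28a+2\le r_2'$ rows.

Let $B_m$ be the face of $B$ defined by this support and by the vanishing of the following gaps: those among rows $1,2,3$ of a band after each unknown, and that of a strip after each equation, after each tie, and at the bottom of the strip. We check that $B_m$ contains only the arrays just described. On $B_m$, the three entries of each unknown agree, and the equations hold. The ties force all bands to have the same total $S$, and this determines the added entries. Equating the sums of the two columns of $\Sigma_2$ gives
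\[S+\sum_{J=1}^{4a}(S-\phi_J)=4aS,\]
so $S=\sum_J\phi_J=2m\xi$. Finally, the two column totals are equal, so each is half the sum of the row totals. This proves (1) and (2).

\smallskip
\emph{Case 3: $r_1'\ge100$.} Take $\beta=4\lfloor r_1'/100\rfloor$ bands of two columns. They give $n'\beta$ strips, ordered from left to right through the matrices. Repeat the construction of Case 2 with $b=n'\beta/4$ and the same formulas for $a$ and $l$. For $\Sigma_1,\dots,\Sigma_4$ use four further column bands, on the right of the last matrix. Their totals are $(4a-1)S$, $4aS$, $2aS$ and $2aS$.

It remains to correct the totals $\psi_1,\dots,\psi_\beta$ of the first $\beta$ column bands. As each unknown occurs three times, $\sum_L\psi_L=3S/2$. Each of these bands contains at most one equation of each $\mathcal E_t$, so
\[\psi_L\le s_0/2+(s_0+\dots+s_{T-1})+s_T/2\le S.\]
Give each of these bands a new first column, and give row band $0$ a total of $\beta$ new first rows. In the first matrix, put $S$ where the $L$th new row meets the $L$th new column. Add a last row band with two rows. In the last matrix, put $(S-\psi_L)$ times the $2\times2$ identity matrix where it meets the two original columns of band $L$.

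The array lies in the new cone $B$. The first $\beta$ column bands have total $S$, and the last row band has total $(\beta-3/2)S$. Define $B_m$ by the enlarged support and the same vanishing gaps as before. Equality of totals within bands determines the new entries, so (1) and (2) hold. We have used at most $28a+\beta+5\le r_2'$ rows and $4\beta+12\le r_1'$ columns.

In all three cases $l\ge c_1N'$ for an absolute constant $c_1$, once $N'$ is large.
\end{proof}

\subsection{Completing a multiplier to a point of the cone}
To apply Lemma \ref{lem:transfer} we must fill in the array outside the window. The next lemma does this when there are many arrows.

\begin{lem}\label{lem:gaps}
Let $n\ge3$ and $r_1\le r_2\le(n-1)r_1$. Any non-negative rational numbers occur as the final row and column gaps of a rational array of size $(n,r_1,r_2)$ with non-negative entries and slacks.
\end{lem}

\begin{proof}
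We have $r_1^2+r_2^2<nr_1r_2$. For the Kronecker quiver, this implies that there is a stable representation of dimension $(r_1,r_2)$ over $\CC$ \cite{Drezet,Kac,King}. Its orbit under $G'=\SL(r_1)\times\SL(r_2)$ is closed, and its stabilizer $Z$ is finite and central. So $R_\CC$ surjects onto $\CC[G'/Z]$, which contains the irreducible module of highest weight $|Z|\lambda$ for every dominant weight $\lambda$ of $G'$. By Lemma \ref{lem:leading}, $\hC$ has a lattice point of this weight. The final gaps are the pairings of the weight with the simple coroots, so it remains to rescale.
\end{proof}

When there are few arrows, we start from an explicit point instead.

\begin{lem}\label{lem:point}
Let $n\ge3$, and let $(r_1,r_2)$ be reduced. There is a point of $C$ with $u^2_{jk}=p^2_{jk}=q^2_{jk}=1$ for all $j,k\le r_1/2$.
\end{lem}

\begin{proof}
Write the matrices side by side, with column index $c=(i-1)r_1+k$. Put $\omega=nr_1-r_2\ge3r_1/2$ and $\nu_j=r_2-j+\max(r_1+1-j,0)$. Writing $[\,\cdot\,]$ for the indicator of a condition, define
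\[u_{jc}=[\,r_1<c\le(n-1)r_1\text{ and }0\le c-j\le\omega\,]+\nu_j[c=j]+\nu_{r_2+1-j}[c=j+\omega].\]
This array is symmetric under a half turn. Put $\Delta_{jc}=u_{jc}-u_{j+1,c+1}$.

The slack between rows $j$ and $j+1$ at position $c$ is $\sum_{c'<c}\Delta_{jc'}$, and the full sum is their final gap. The contributions to $\Delta_{jc'}$ are
\[\begin{array}{ll}
1+[j\le r_1]\ \text{ at }c'=j,&-[j\le r_1]\ \text{ at }c'=r_1,\\[2pt]
{[j\ge r_2-r_1]}\ \text{ at }c'=(n-1)r_1,\qquad&-1-[j\ge r_2-r_1]\ \text{ at }c'=j+\omega.
\end{array}\]
All non-zero contributions lie between $j$ and $j+\omega$. So the partial sums are non-negative, the full sum is zero, and $p^2_{jk}=1$ for $j,k\le r_1/2$.

For $k<r_1$, the slack between columns $k$ and $k+1$ changes across matrix $i$, from the gap before it to the gap after it, by the increments
\[-u_{1,c+1},\ \Delta_{1c},\ \dots,\ \Delta_{r_2-1,c},\ u_{r_2c}.\]
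For $i=1$ the only non-zero increment is $+2$, and for $i=n$ it is $-2$. For $1<i<n$ there are exactly two. One is $+1$: it is $\Delta_{cc}$ if $c<r_2$, and $u_{r_2c}$ otherwise. The other is $-1$: it is $\Delta_{c-\omega,c}$ if $c>\omega$, and $-u_{1,c+1}$ otherwise. So the column slacks are non-negative and the final gaps vanish. For $i=2$ and $j,k\le r_1/2$ we have $j<c\le\omega$, which gives $q^2_{jk}=u^2_{jk}=1$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:C}]
We have $\lcm(1,\dots,X)\ge2^X$ for $X\ge7$ \cite{Nair}. By Lemma \ref{lem:transfer}, it is therefore enough to place a multiplier of length at least a constant times $N$, and to extend some non-zero rational $e\in B_1$, up to scale, to a point of $F_1$.

\smallskip
\emph{Suppose $n\ge20$.} Put $n'=\lfloor n/5\rfloor$, $r_1'=r_1$ and $r_2'=\min(r_2,(n'-1)r_1)$. Then $n'-1\ge n/10$ and $r_2'\ge r_2/5$. So $N'\ge N/50$, and Proposition \ref{prop:multiplier} applies. Take the matrices $n'+1,\dots,2n'$ as the window, and place the multiplier in their top $r_2'$ rows.

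Use Lemma \ref{lem:gaps} to fill the top $r_2'$ rows of the first $n'$ matrices. Choose the resulting gaps among these rows and among the columns to be zero inside the bands, and larger than the sum of all entries of $e$ elsewhere. Fill the other rows with zeros and append $e$. All slacks so far are non-negative.

There remain $n-2n'\ge n/2+1$ matrices, so Lemma \ref{lem:gaps} applies to arrays of size $(n-2n',r_1,r_2)$. Choose one whose final row and column gaps are our current ones, each list taken in reverse order. Reverse the order of its matrices, rows and columns, and append it. The slacks in the appended part are those of the chosen array, and the final gaps are zero. We obtain a point of $F_1$.

\smallskip
\emph{Suppose $3\le n<20$.} Then $N\le200r_1^2$. Put $\rho=\lfloor r_1/100\rfloor$, and take as window the block $24\rho<j,k\le25\rho$ of the second matrix. Place a multiplier of size $(1,\rho-2,\rho-2)$ from Proposition \ref{prop:multiplier} in its interior.

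We use the hive picture of \cite{KT}. Triangulate $\ZZ^2$ by edges in the directions $(0,1)$, $(1,0)$ and $(1,1)$, and put $\|(j,k)\|=\max(|j|,|k|,|j-k|)$. Attach the values $p^2_{jk}$, $q^2_{jk}$ and $u^2_{jk}$ to the edges joining $(j,k)$ to $(j,k-1)$, $(j-1,k)$ and $(j-1,k-1)$ respectively. For a function $g$ on $\ZZ^2$ supported in $[4\rho,45\rho]^2$, \emph{adding $g$} means adding
\[g(j,k)-g(j-1,k)-g(j,k-1)+g(j-1,k-1)\]
to each $u^2_{jk}$. This preserves all totals, and all slacks outside the second matrix. The value of an edge changes by the sum of $g$ at its endpoints, minus the sum of $g$ at the other vertices of the two triangles containing it.

Start from the point of Lemma \ref{lem:point}, where all edges in $[1,50\rho]^2$ have value $1$. We first clear the square $\Omega=[24\rho,25\rho]^2$. It meets $4\rho+3$ lines of the triangulation. Choose a set $Y$ of lattice points with at most one point on any line, and exactly one on each line meeting $\Omega$. This can be done greedily, since each earlier point excludes at most two points of a line not yet covered. In this way each point of $Y$ can be taken within distance $4\rho+2$ of $\Omega$, and hence within $8\rho$ of every point of $\Omega$.

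For each $y\in Y$, add the function $z\mapsto\min(0,\|z-y\|-9\rho)$. This subtracts $1$ along the six spokes of the hexagon of radius $9\rho$ about $y$, adds $1$ along its boundary, and changes no other edge. Every edge lies on at most one spoke, so we remain in $C$. Every edge in $\Omega$ lies on exactly one spoke and on no hexagon boundary, so it now has value $0$. Only edges within distance $17\rho$ of $\Omega$ have changed.

Extend $e$ by zero outside the window, and put
\[g(j,k)=\sum_{j'\le j,\ k'\le k}e_{j'k'}+g_1(j)+g_2(k).\]
Choose $g_1$ so that $2g_1(j)-g_1(j-1)-g_1(j+1)$ is zero if rows $j,j+1$ lie in the same band, and is larger than the sum of all entries of $e$ otherwise. Choose $g_2$ in the same way for columns. The edge changes given by $g$ are the entries of $e$, and the slacks of $e$ plus these second differences. All are non-negative.

Now replace $g$ by zero at distance more than $19\rho$ from $\Omega$. This can produce negative changes only on edges that currently have value $1$. So adding $\varepsilon g$, for small $\varepsilon>0$, gives a point of $C$. Its window contains $\varepsilon e$, and its slacks inside the bands there are those of $\varepsilon e$. Hence its gaps inside the bands vanish on entering the window, and it lies in $F_1$.
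\end{proof}

\section{Examples}\label{sec:examples}

\begin{eg}[Two loops]
Let $Q$ have one vertex, of dimension $2$, and two loops, with matrices $X$ and $Y$. Order the ends as source of $X$, target of $X$, source of $Y$, target of $Y$. In terms of the usual matrix entries, $C$ is the part of the positive orthant where
\[u(X_{22})=u(Y_{22})=0,\qquad u(X_{21})-u(X_{12})=u(Y_{12})-u(Y_{21})\ge0.\]
Its primitive points are the exponents of $X_{11}$, $Y_{11}$, $X_{12}X_{21}$, $Y_{12}Y_{21}$ and $X_{21}Y_{12}$. These are the leading monomials of the classical generators $\tr X$, $\tr Y$, $\det X$, $\det Y$ and $\tr XY$. Theorem \ref{thm:main} gives a finite SAGBI basis for the conjugation invariants of any number of matrices of any size.
\end{eg}

\begin{eg}[$\mathrm K^n_{23}$]
For the dimension vector $(2,3)$, the cone $B$ in Case 1 of Proposition \ref{prop:multiplier} is $C^n_{23}$ itself, and $S=2$ on $P^n_{23}$. Let $l=\lfloor n/10\rfloor$. For every $1\le m\le2^{l+1}-2$, the lattice points of $B_m$ with $\xi=1$ are primitive pairs with tableaux of shapes $3\times2m$ and $2\times3m$, and $P^n_{23}$ has a vertex with a coordinate $1/m$. For $n=100$, the integer $\kappa$ is therefore divisible by $\lcm(1,\dots,2046)>10^{600}$.
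\end{eg}

\begin{eg}[A non-diagonal order]
For an arbitrary term order, the initial algebra cannot be computed one vertex at a time. Take the Kronecker quiver with $n=r_1=r_2=2$ and matrices $X,Y$. Refine the weight which is $1$ on diagonal entries and $0$ on the others. For each of the two copies of $\SL(2)$, both $X_{11}Y_{22}$ and $X_{22}Y_{11}$ are leading monomials of invariant minors. But the only bilinear semi-invariant, up to scale, is
\[X_{11}Y_{22}+X_{22}Y_{11}-X_{12}Y_{21}-X_{21}Y_{12},\]
so just one of the two is the leading monomial of a semi-invariant. The Pl\"ucker coordinates of $\mathrm{Gr}(2,4)$ are a SAGBI basis for every term order. Hence the second hypothesis of the matching field theorem in \cite[\S4]{K} does not follow from the first.
\end{eg}

\end{document}
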